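# High-rate MSR codes from one tensor equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Sasidharan, Agarwal and Kumar proved that there are help-by-transfer MSR codes of rate $(t-1)/t$ whose sub-packetization is polynomial in the dimension. We give a half-page constructive proof. The code is defined by one equation in a tensor power. The MDS property follows by reading this equation in the basis formed by the erased nodes, and repair follows by reading off one coefficient. The proof needs no induction, no decoding order and no generic choice of coefficients. A short supplement reaches the best known field size.

## 1. The theorem and earlier proofs

Consider a linear code over a finite field $F$ in which each of $n$ nodes stores $\alpha$ symbols. The number $\alpha$ is the *sub-packetization*.

- The code is *$(n,k)$ MDS* if the contents of any $k$ nodes can be chosen freely and determine the contents of the other nodes.
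- An MDS code is *minimum storage regenerating (MSR) with $d=n-1$* if every node can be rebuilt exactly from $\alpha/(n-k)$ symbols sent by each other node. This meets the cut-set bound [2].
- Repair is *help-by-transfer* if the symbols sent are stored symbols, so that the helpers compute nothing.

**Theorem 1.** *Let $q,t\ge2$ be integers, and let $F$ be any finite field with $|F|>q^{t+1}+1$. There is an explicit MSR code over $F$, with help-by-transfer repair of every node, such that*
$$n=tq,\qquad k=(t-1)q,\qquad d=n-1,\qquad \alpha=q^t .$$

The rate is $(t-1)/t$, and $\alpha=(k/(t-1))^t=O(k^t)$.

This contains the main result of Sasidharan, Agarwal and Kumar [1]. There $q$ is a prime power and the code is not explicit. Their argument requires $|F|>\binom nk q^t(q-1)+1$, a bound they write out for $t=3$. Theorem 1 covers every such field.

### Earlier proofs

In the known proofs, most of the work lies in the MDS property. There are three approaches.

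1. **Generic coefficients** [1]. Perturb a stack of Reed–Solomon parity-check matrices by an indeterminate. Show that each of the $\binom nk$ relevant minors is a nonzero polynomial, bound the degree of their product, and choose a non-root.

2. **Sequential decoding.** Ye and Barg [3] and, independently, Sasidharan, Vajha and Kumar [4] gave explicit codes for $|F|\ge n$. This is the best known general field size. Their construction is now called the coupled-layer or Clay code [6], and it is the standard route to the theorem [7]. Its rows are decoded in an order that depends on the erasures. In [4] this is an induction on an "intersection score". The inductive step splits the erased nodes into three classes and undoes a $2\times2$ coupling between rows.

3. **Iterated transformation.** Li, Tang and Tian [5] give optimal repair to $q$ nodes at a time. One must show that each step preserves both the MDS property and the repair schemes obtained in earlier steps.

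Later work treats other parameters by longer arguments. Li, Wang, Hu and Ye [8] handle every $d$ by block triangularization. The symmetric-tensor codes of [10, 11] have smaller sub-packetization in certain ranges, but they do not provide help-by-transfer repair.

### What is new

The contribution is the proof. In coordinates, the code below is the coupled-layer code with its usual repair rows (see Section 4). To my knowledge, two things are new.

- The coupling is written without coordinates, as the swap of two tensor factors. It therefore has the same form in every basis of the underlying space.
- The MDS property is proved in the basis formed by the erased nodes. There the swap merely permutes basis tensors, and a one-line count replaces the decoding argument.

Grouping the nodes, and indexing rows by one node from each group, comes from [1]. Evaluating a multilinear form at tuples of node vectors is familiar from product-matrix codes and their generalizations [9–11]. No result of these papers is used in the proof.

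## 2. Proof of Theorem 1

Let $V=F^q$. We write $[x_1,\dots,x_t]$ for $x_1\otimes\dots\otimes x_t$, and similarly with $t+1$ factors. The positions in $V^{\otimes(t+1)}$ are called *slots* $0,1,\dots,t$. Recall that choosing a basis of $V$ for each slot gives a basis of the tensor power.

**The code.** Let $\gamma$ generate the multiplicative group $F^*$. Name the nodes by $n$ distinct vectors of the form $(1,\lambda,\dots,\lambda^{q-1})\in V$. By Vandermonde, any $q$ nodes form a basis of $V$.

Split the nodes into groups $A_1,\dots,A_t$ of size $q$, and call the elements of $Z=A_1\times\dots\times A_t$ *rows*. Node $a$ stores the $q^t$ coordinates $c_a(z)$ of a tensor
$$c_a=\sum_{z\in Z}c_a(z)\,[z]\in V^{\otimes t}.$$
For $a\in A_i$, let $\sigma_a$ be the linear map on $V^{\otimes(t+1)}$ that swaps slots $0$ and $i$. The code is the set of solutions of
$$\boxed{\ \sum_a(\sigma_a-\gamma)(a\otimes c_a)=0.\ }\tag{1}$$

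**The MDS property.** Let $E$ be a set of $q=n-k$ nodes. We must show that (1) has a unique solution $(c_a)_{a\in E}$ whatever the other nodes store. It suffices that the map
$$(c_a)_{a\in E}\ \longmapsto\ \sum_{a\in E}(\sigma_a-\gamma)(a\otimes c_a)\in V^{\otimes(t+1)}\tag{2}$$
be bijective. Both spaces have dimension $q^{t+1}$, so we need only show that a linear functional $\varphi$ vanishing on the image is zero.

Take the basis
$$B=\{[w_0,\dots,w_t]: w_0,\dots,w_t\in E\}.$$
If $w\in B$ has first factor $a$, then $(\sigma_a-\gamma)w$ lies in the image of (2). Hence
$$\gamma\,\varphi(w)=\varphi(\sigma_aw),\qquad\text{and}\qquad\sigma_aw\in B.\tag{3}$$
So the set of values $\varphi(B)$ is closed under multiplication by $\gamma$. If it contained a nonzero element, it would contain all of $F^*$. But $|B|=q^{t+1}<|F^*|$. Therefore $\varphi=0$.

**Repair.** Suppose node $a\in A_i$ fails. Each node $b\ne a$ sends its stored symbols $c_b(y)$ with $y_i=a$. There are $q^{t-1}=\alpha/(n-k)$ of them.

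To recover $c_a(z)$, expand (1) in the basis given by $A_i\times A_1\times\dots\times A_t$. Take the coefficient of the basis tensor $\sigma_a[a,z]$, which has $a$ in slot $i$. Each symbol $c_b(y)$ enters (1) multiplied by
$$\sigma_b[b,y]-\gamma\,[b,y].$$

- If $b\ne a$ and $y_i\ne a$, both of these tensors have an element of $A_i\setminus\{a\}$ in slot $i$. So the helper symbols that were not sent contribute nothing.
- If $b=a$, both are basis tensors. The first equals $\sigma_a[a,z]$ exactly when $y=z$. The second does so exactly when $y=z$ and $z_i=a$. So node $a$ contributes $c_a(z)$ or $(1-\gamma)c_a(z)$.

Since $\gamma\ne1$, this one equation gives $c_a(z)$ in terms of the symbols sent. $\blacksquare$

## 3. Supplement: fields of size $n$

The proof of Theorem 1 is complete. Changing only its counting step recovers the field size of [3, 4].

**Theorem 2.** *The conclusion of Theorem 1 holds over every finite field with $|F|\ge n$. One may use the code (1) with any $\gamma\notin\{0,1,-1\}$.*

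Such a $\gamma$ exists because $n\ge4$.

*Proof.* Repair used only $\gamma\ne1$. For the MDS property, define $\pi:B\to B$ by $\pi w=\sigma_{w_0}w$. Thus $\pi$ swaps the entry in slot $0$ into the slot of its own group.

Apply $\pi$ repeatedly to any $w\in B$. Within $t+1$ swaps, some slot $i\ge1$ is used for a second time. That swap exchanges two elements of $A_i$, so the next swap undoes it. Hence $\pi^{t+2}w=\pi^tw$.

By (3), $\gamma^{t+2}\varphi(w)=\gamma^t\varphi(w)$. Since $\gamma\ne0$ and $\gamma^2\ne1$, we get $\varphi(w)=0$. $\blacksquare$

## 4. Comparison with the coupled-layer proof

**The code in coordinates.** For $a\in A_i$, let $z^a$ be the row $z$ with $z_i$ replaced by $a$. Then $\sigma_a[a,z]=[z_i,z^a]$, and $(a,z)\mapsto(z_i,z^a)$ is an involution on node–row pairs. Collecting the terms of (1) whose last $t$ factors are $[z]$ gives
$$\sum_{i=1}^t\sum_{a\in A_i}\bigl(c_{z_i}(z^a)-\gamma\,c_a(z)\bigr)\,a=0\qquad(z\in Z).$$
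These are the parity checks of [4] with coupling constant $u=-1/\gamma$, after the symbols $c_{z_i}(z)$ are rescaled by $1+u$.

**Why the decoding argument disappears.** The proofs in [3, 4] stay in the storage basis, in which slot $i$ uses the basis $A_i$. An erasure set $E$ cuts across the groups, so different rows meet it in different ways. The ordering of rows and the case analysis are there to handle this.

The MDS property does not depend on the basis used inside a node, so we may use $E$ in every slot instead. Identify $(c_a)_{a\in E}$ with $\sum_{a\in E}a\otimes c_a$. The map (2) then becomes
$$\Pi-\gamma I,$$
where $\Pi$ is the $0$–$1$ matrix of the function $\pi:B\to B$. All Vandermonde entries have gone. The MDS property is just the fact that the matrix of a self-map of a finite set has no eigenvalue of large multiplicative order.

**A decoding formula.** Since $\Pi^{t+2}=\Pi^t$, the inverse needed for erasure decoding has a closed form:
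$$(\gamma I-\Pi)^{-1}=\sum_{j=0}^{t-1}\frac{\Pi^j}{\gamma^{j+1}}+\frac{\Pi^t(\gamma I+\Pi)}{\gamma^t(\gamma^2-1)} .$$
Indeed, multiplication by $\gamma I-\Pi$ turns the sum into $I-\gamma^{-t}\Pi^t$ and the last term into $\gamma^{-t}\Pi^t$.

## Appendix: the particular equations of [1]

The existence result in [1] is obtained by assigning nonzero coefficients to one particular pattern of parity checks. Theorems 1 and 2 do not need that pattern. For completeness, we prove that formulation too. This argument uses genericity, as [1] does, but replaces the Reed–Solomon matrix by Edmonds' observation on matchings [12].

Let $q$ be a prime power. The nodes are the pairs $(i,\theta)$ with $1\le i\le t$ and $\theta\in\mathbb F_q$, and the rows are the vectors $z\in\mathbb F_q^t$. For $\Delta\in\mathbb F_q$, check $(z,\Delta)$ involves all $n$ symbols of row $z$. If $\Delta\ne0$, it also involves the $t$ symbols $c_{(i,z_i)}(z-\Delta e_i)$, where $e_i$ is the $i$th unit vector.

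**Proposition 3.** *If $|F|>\binom nk+1$, these checks can be given nonzero coefficients in $F$ so that they define a help-by-transfer MSR code.*

*Proof.* Give each coefficient its own indeterminate. For a set $E$ of $q$ nodes, let $D_E$ be the minor of the parity-check matrix on the symbols of $E$. For each $z$, match the $q$ checks $(z,\Delta)$ with the $q$ symbols of $E$ in row $z$. This matching gives a monomial of $D_E$ that cannot cancel, so $D_E\neq0$.

The product of all the $D_E$ and all the indeterminates has degree at most $\binom nk+1<|F|$ in each variable. It is therefore nonzero at some point over $F$. That point gives an MDS code with nonzero coefficients.

To repair node $(i,\theta)$, read the rows with $z_i=\theta$, as in [1]. For each such row, check $(z,0)$ gives the lost symbol in row $z$. For $\Delta\ne0$, the only remaining unknown in check $(z,\Delta)$ is the lost symbol in row $z-\Delta e_i$. This recovers the whole node. $\blacksquare$
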